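\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Al}{\textup{\textsf{A}}}

\begin{document}

\title[Landau's theorem for $p$-regular classes]
{A short proof of Landau's theorem\\ for $p$-regular conjugacy classes}
\author{Claude}
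\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite group with $k$ $p$-regular classes and no
nontrivial normal $p$-subgroup. Moret\'o and Nguyen proved that the
solvable radical of $G$ has $k$-bounded index and is, modulo the
Fitting subgroup $\bF(G)$, metabelian by $k$-bounded. We give a short
proof that uses only the classification of finite simple groups and
textbook facts. One further count shows that $G/\bF(G)$ has a normal
abelian $p$-subgroup whose index is bounded in terms of $k$,
independently of $p$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Landau \cite{Landau} proved that the number of conjugacy classes of a
finite group bounds its order. The same is true if one counts only the
classes of elements of prime power order, by a theorem of H\'ethelyi
and K\"ulshammer \cite{HK}. This has been strengthened for simple
groups by Giudici, Morgan and Praeger \cite{GMP}, and then for all
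finite groups by \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion
\cite{CKMS}.

This paper concerns the number $k_{p'}(G)$ of $p$-regular classes of a
finite group $G$, that is, of classes of elements whose order is prime
to a given prime $p$. Since $G$ and $G/\bO_p(G)$ have equally many such
classes, one assumes that $\bO_p(G)=1$. Even then a bound for $|G|$ is
not in sight. As noted in \cite{MN}, the Frobenius group
$C_q\rtimes C_{q-1}$ has only two $2$-regular classes for every Fermat
prime $q$. Moret\'o and Nguyen showed that the structure of $G$ is
nevertheless very restricted. We write $\bO_\infty(G)$ for the solvable
radical and $\bF(G)$ for the Fitting subgroup.

\begin{theorem}[{\cite[Theorem 1.1]{MN}}]\label{main}
Suppose that $G$ is a finite group with $\bO_p(G)=1$, and put
$k=k_{p'}(G)$. Then
\begin{enumerate}
\item[(i)] $|G:\bO_\infty(G)|$ is $k$-bounded; and
\item[(ii)] $\bO_\infty(G)$ has a normal subgroup $N\geq\bF(G)$ of
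$k$-bounded index such that $N/\bF(G)$ is metabelian.
\end{enumerate}
\end{theorem}

Throughout, \emph{$k$-bounded} means bounded above by a nondecreasing
function of $k$ alone. In particular, our bounds do not depend on $p$.

The proof in \cite{MN} rests on three substantial results. Part (i)
combines the estimates of Babai, P\'alfy and Saxl \cite{BPS} for the
proportion of $p$-regular elements in a simple group with those of
Fulman and Guralnick \cite{FG} for centralizer orders. Part (ii) is
deduced from Seager's theorem \cite{Seager} on solvable linear groups
with few orbits. Sharper bounds for simple groups were later obtained
by Hung and Mar\'oti \cite{HM}, family by family.

Our proof needs none of these results. For (i), we count the powers of
a single diagonal matrix. For (ii), we bound a primitive solvable
linear group by means of linear independence and determinants. The
classification of finite simple groups is still used, in
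Proposition~\ref{simple}, together with four standard facts that are
listed there.

With one more paragraph of counting, ``metabelian'' can be replaced by
``abelian''.

\begin{theorem}\label{abelian}
Under the hypotheses of Theorem~\ref{main}, the group $G/\bF(G)$ has a
normal abelian $p$-subgroup of $k$-bounded index. In particular,
$|G/\bF(G)|_{p'}$ is $k$-bounded.
\end{theorem}

For fixed $p$, the last assertion is \cite[Theorem 1.2]{MN}, and the
first can be extracted from its proof, which uses Feit's theorem on
large Zsigmondy primes \cite{Feit}. We avoid that theorem and remove
the dependence on $p$. The Frobenius groups above show that the
$p$-subgroup cannot be dispensed with unless there are only finitely
many Fermat primes.

Section~\ref{sec-prelim} contains two easy lemmas, and
Section~\ref{sec-simple} deals with simple groups. The two parts of
Theorem~\ref{main} are proved in Sections~\ref{sec-first}
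and~\ref{sec-second}. Section~\ref{sec-abelian}, on
Theorem~\ref{abelian}, is not needed for Theorem~\ref{main}.

\begin{remark}
The reductions to simple groups and to irreducible modules follow
\cite{MN}. Part (i) was first obtained by Passman
\cite[Corollary 3.5]{Passman}, from a result of Guralnick on simple
groups \cite[Theorem 3.4]{Passman}. We have not compared our proof of
Proposition~\ref{simple} with the sketch given there, and we claim no
priority for it. Counting classes in cyclic tori is a familiar device;
see \cite{GMP,HM}, where the normalizers of the tori are determined
case by case. Proposition~\ref{primitive} uses a small part of the
classical theory of primitive solvable linear groups
\cite{Suprunenko,MW}, which we prove from scratch. The idea of
comparing the order of such a group with that of its module goes back
to Huppert \cite{Huppert}, Foulser \cite{Foulser} and Seager
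\cite{Seager}.
\end{remark}

\section{Preliminaries}\label{sec-prelim}

All groups, other than general linear groups over infinite fields, are
finite. Both of the following lemmas are well known.

\begin{lemma}\label{inherit}
If $N\trianglelefteq G$ and $H\leq G$, then $k_{p'}(G/N)\leq k_{p'}(G)$
and $k_{p'}(H)\leq |G:H|\,k_{p'}(G)$.
\end{lemma}

\begin{proof}
A $p$-regular coset $xN$ contains the $p'$-part of $x$, which gives the
first inequality. For the second, $|H|\,k_{p'}(H)$ is the sum of
$|\bC_H(x)|$ over the $p$-regular elements $x$ of $H$. This is at most
the corresponding sum for $G$, which is $|G|\,k_{p'}(G)$.
\end{proof}

\begin{lemma}\label{factors}
Let $X_1\times\cdots\times X_t$ be a normal subgroup of $G$ whose
factors are permuted by $G$, and let $k=k_{p'}(G)$. If no $X_i$ is a
$p$-group, then $t<k$, and $\bN_G(X_i)$ has at most $k$ orbits on the
$p$-regular elements of $X_i$.
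\end{lemma}

\begin{proof}
Choose $p$-regular elements $1\neq x_i\in X_i$. Conjugation preserves
the number of nontrivial coordinates, so
$1,x_1,x_1x_2,\ldots,x_1\cdots x_t$ lie in distinct $p$-regular classes.
Also, an element of $G$ that conjugates a nontrivial element of $X_i$
into $X_i$ must normalize $X_i$.
\end{proof}

\section{$p$-Regular classes of simple groups}\label{sec-simple}

Let $S$ be a simple group of Lie type in characteristic $\ell$. Let $q$
be its field parameter, as in the names $\PSL_m(q)$, $\PSU_m(q)$,
$\Sz(q)$ and ${}^2G_2(q)$. Let $r$ and $n$ be the rank and the dimension
of the ambient simple algebraic group, so that $n$ is $r$-bounded. We
use the following facts, for which see \cite{Carter}, \cite[Tables 5
and 6]{Atlas} and \cite[Chapters 3 and 4]{Wilson}.

\begin{enumerate}
\item[(a)] If $r>8$, then $S$ is classical and has the alternating
group $\Al_{r-1}$ as a section (use permutation matrices).
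\item[(b)] $S$ embeds in $\GL_n(\overline{\mathbb F}_\ell)$ (use the
action on the Lie algebra).
\item[(c)] $|\Out(S)|\leq 6(r+1)\log_2q$.
\item[(d)] Either $S$ has $\PSL_2(q)$ as a section, or $S=\Sz(q)$. The
group $\PSL_2(q)$ has elements of orders $(q\pm1)/\gcd(2,q-1)$. The
group $\Sz(q)$ has elements of orders $q-1$ and $q+\sqrt{2q}+1$, the
latter being a divisor of $q^2+1$.
\end{enumerate}

\begin{proposition}\label{simple}
Let $S$ be a non-abelian simple group. If $\Aut(S)$ has at most $k$
orbits on the $p$-regular elements of $S$, then $|S|$ is $k$-bounded.
\end{proposition}

\begin{proof}
The identity and the elements of prime order show that $|S|$ has at
most $k$ prime divisors. Hence every alternating section of $S$ has
$k$-bounded degree. By the classification, and ignoring the sporadic
groups and the Tits group, we may assume that $S$ is of Lie type. By
(a), both $r$ and $n$ are $k$-bounded. It remains to bound $q$.

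In either case of (d), the two element orders are coprime, so one of
them is prime to $p$. Thus $S$ has an element $x$ whose order is at
least $(q-1)/2$ and is prime to both $p$ and $\ell$. In the
representation (b) we may take $x$ to be diagonal. Conjugate diagonal
matrices have the same entries up to order, so a class of $S$ contains
at most $n!$ elements of $\langle x\rangle$. There are at most
$k\,|\Out(S)|$ $p$-regular classes in $S$, and (c) gives
\[
(q-1)/2\leq|\langle x\rangle|\leq 6k(r+1)\,n!\,\log_2q.
\]
Therefore $q$ is $k$-bounded.
\end{proof}

\section{First part of Theorem~\ref{main}}\label{sec-first}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Lemma~\ref{inherit} we may assume that $\bO_\infty(G)=1$. The socle
$M$ of $G$ is then a direct product of non-abelian simple groups, which
are permuted by $G$, and $\bC_G(M)=1$. Lemma~\ref{factors} bounds the
number of factors and shows that Proposition~\ref{simple} applies to
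each of them. So $|M|$ is $k$-bounded, and hence so is $|G|\leq|M|!$.
\end{proof}

\section{Second part of Theorem~\ref{main}}\label{sec-second}

Let $V\neq0$ be a finite vector space over a prime field. A subgroup of
$\GL(V)$ is \emph{primitive} if it is irreducible and preserves no
decomposition of $V$ as a direct sum of two or more nonzero subspaces,
even allowing the summands to be permuted.

\begin{proposition}\label{primitive}
Let $H\leq\GL(V)$ be solvable and primitive, with at most $k$ orbits on
$V$. Let $A$ be maximal among the abelian normal subgroups of $H$, and
put $C=\bC_H(A)$. Then the subring $K$ of $\End(V)$ generated by $A$ is
a field, $H/C$ embeds in the cyclic group $\Aut(K)$, and $|C:A|$ is
$k$-bounded.
\end{proposition}

\begin{proof}
By Clifford's theorem, $V$ is a direct sum of isomorphic irreducible
$A$-modules. The commutative ring $K$ acts faithfully on each of them,
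so it is a field by Schur's lemma. The group $H$ acts on $K$ by
conjugation, with kernel $C$. Putting $n=\dim_KV$, we may regard $C$ as
a subgroup of $\GL_n(K)$ and $A$ as a group of scalars.

Let $B=\bF(C)$. By the maximality of $A$, an abelian normal subgroup of
$H$ that lies in $C$ must lie in $A$. Hence $\bZ(B)=A$. Moreover
$B'\leq A$. Indeed, if $B$ had class $e\geq3$, then the term
$\gamma_{e-1}(B)$ of its lower central series would be abelian, as
$2(e-1)>e$, but would not be central in $B$. Since $C$ is solvable, we
also have $\bC_C(B)=\bZ(B)=A$.

For $x,g\in B$ we have $g^{-1}xg=[x,g]\,x$, where $[x,g]$ is a scalar.
So $x$ is a common eigenvector for the conjugation action of $B$ on
$\End_K(V)$, with eigenvalue function $g\mapsto[x,g]$. This function
determines the coset $xA$, because $\bZ(B)=A$. A transversal for $A$ in
$B$ is therefore linearly independent over $K$, and
\[
|B:A|\leq n^2.
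\]
In particular, $B$ is generated by $A$ and at most $2\log_2n$ further
elements. Since $\det(ax)=a^n\det x$ for $a\in A$, a coset of $A$
contains at most $n$ elements of any given determinant. Hence each
element of $B$ has at most $n^3$ conjugates under $C$. Intersecting the
centralizers of the generators, we obtain
\begin{equation}\label{CA}
|C:A|=|C:\bC_C(B)|\leq n^{6\log_2n}.
\end{equation}

Finally, $|A|$ and $|H:C|$ are both at most $|K|$, so
\[
|K|^n=|V|\leq k|H|\leq k\,|K|^2\,n^{6\log_2n}.
\]
If $n\geq2$, this gives $n-2\leq\log_2k+6(\log_2n)^2$. Thus $n$ is
$k$-bounded, and \eqref{CA} completes the proof.
\end{proof}

\begin{corollary}\label{metabelian}
In Proposition~\ref{primitive}, the group $H$ has a metabelian subgroup
of $k$-bounded index.
\end{corollary}

\begin{proof}
The subgroup $E=\bC_H(C/A)$ has index at most $|C:A|!$. The group $E/A$
is abelian, since its central subgroup $(E\cap C)/A$ has cyclic
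quotient.
\end{proof}

We recall Gasch\"utz's theorem \cite[Theorem 1.12]{MW}. If $G$ is
solvable, then $\bF(G/\Phi(G))=\bF(G)/\Phi(G)$, and this group is a
faithful completely reducible $G/\bF(G)$-module, possibly of mixed
characteristic.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By part (i) and Lemma~\ref{inherit}, we may replace $G$ by
$\bO_\infty(G)$ and then factor out the Frattini subgroup. So we assume
that $G$ is solvable, that $V=\bF(G)$ is a $p'$-group and a direct sum
of irreducible $G$-modules, and that $\bC_G(V)=V$.

Write each irreducible summand as a direct sum of nonzero subspaces
permuted by $G$, using as many subspaces as possible. This gives
$V=W_1\oplus\cdots\oplus W_t$, where each group
\[
H_i=\bN_G(W_i)/\bC_G(W_i)
\]
is primitive on $W_i$. Indeed, the $G$-translates of a proper nonzero
$H_i$-submodule would span a proper $G$-submodule of an irreducible
summand, and those of an $H_i$-invariant decomposition would refine the
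chosen one. By Lemma~\ref{factors}, we have $|G:\bN_G(W_i)|\leq t<k$,
and $H_i$ has at most $k$ orbits on $W_i$.

By Corollary~\ref{metabelian}, each $H_i$ has a metabelian subgroup
$D_i/\bC_G(W_i)$ of $k$-bounded index. Then $D=\bigcap_iD_i$ has
$k$-bounded index in $G$. As $\bigcap_i\bC_G(W_i)=V$, the group $D/V$
embeds in the direct product of the groups $D_i/\bC_G(W_i)$, and so it
is metabelian. We take $N$ to be the core of $D$ in $G$.
\end{proof}

\section{Proof of Theorem~\ref{abelian}}\label{sec-abelian}

It suffices to sharpen Corollary~\ref{metabelian}, using the
$p$-regular classes of $H$ as well as its orbits.

\begin{lemma}\label{cyclic}
In Proposition~\ref{primitive}, suppose also that $k_{p'}(H)\leq k$.
Then the cyclic $p$-group $\bO_p(A)$ has $k$-bounded index in $H$.
\end{lemma}

\begin{proof}
Put $c=|C:A|$, which is $k$-bounded, and $d=|H:C|$. Since $H/C$ embeds
in $\Aut(K)$, we have $2^d\leq|K|$. The $p$-regular elements of $A$ form
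at most $k$ classes of $H$, each of size at most $d$. Also
$|K^\times|<|V|\leq k|H|$. Hence
\begin{equation}\label{two}
|A|_{p'}\leq kd\qquad\text{and}\qquad|K^\times:A|\leq kcd.
\end{equation}
Thus $|H:\bO_p(A)|\leq kcd^2$, and we need only bound $d$. If
$p\nmid d$, then $d=k_{p'}(H/C)\leq k$.

Suppose that $p\mid d$. Then $K$ has an automorphism of order $p$, so
$|K|=s^p$ for some integer $s$. We choose a divisor $m$ of $s^p-1$ with
$m\geq|K|^{1/2}-1$ and $p^2\nmid m$. If $p=2$, one of $s\pm1$ will do.
If $p$ is odd, take $m=1+s+\cdots+s^{p-1}$. In this case, if $p\mid m$,
then $s\equiv s^p\equiv1\pmod p$, and writing $s=1+up$ we get
\[
m\equiv\sum_{i=0}^{p-1}(1+iup)\equiv p\pmod{p^2}.
\]
Now $p\leq d$, and \eqref{two} yields
\[
2^{d/2}-1\leq m\leq p\,|K^\times|_{p'}
\leq d\,|K^\times:A|\,|A|_{p'}\leq k^2cd^3.
\]
So $d$ is $k$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abelian}]
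In the proof of Theorem~\ref{main}(ii) we have $k_{p'}(H_i)\leq k^2$,
by Lemma~\ref{inherit}. By Lemma~\ref{cyclic}, applied with $k^2$ in
place of $k$, we may therefore choose each $D_i/\bC_G(W_i)$ to be a
cyclic $p$-group. Then $D/V$ is an abelian $p$-group. For the original
group $G$, this means that $\bO_\infty(G)/\bF(G)$ has an abelian
$p$-subgroup of $k$-bounded index. By Theorem~\ref{main}(i), its core
in $G/\bF(G)$ has $k$-bounded index in $G/\bF(G)$.
\end{proof}

\end{document}
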